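# Half-Integral Packing of Arborescences in Vertex-Connected Digraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies how many spanning arborescences a digraph can carry when its vertices, rather than its arcs, are the scarce resource. Frank conjectured that every rooted $k$-connected digraph has $k$ independent arborescences, and Huck disproved this for every $k\ge3$. The undirected analogue holds up to a polylogarithmic factor, but no comparable general result has been available for digraphs. We establish the half-integral form of Frank's conjecture up to such a factor: every rooted $k$-connected digraph on $n$ vertices has
$$\Omega\big(k/\log^{9}n\big)$$
spanning arborescences such that each non-root vertex is an internal vertex of at most **two** of them. The constant two is optimal, since no amount of connectivity forces even two arborescences with disjoint sets of internal vertices. The number of arborescences is optimal up to the power of the logarithm. The proof combines a hierarchical decomposition of highly connected digraphs with an uncrossing argument that keeps congestion from accumulating along the hierarchy.

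**Index Terms**: independent arborescences, vertex connectivity, connected dominating sets, half-integral packing

## 1 Introduction

In many networks, all nodes communicate with one distinguished node $r$ along a small number of precomputed trees. Menger's theorem says when a single node has $k$ disjoint routes to $r$. It is much harder to choose these routes consistently for all nodes, so that they assemble into spanning trees. Three classical problems take this form.

- *Arc-disjoint arborescences.* By Edmonds' theorem [1], if every vertex has $k$ arc-disjoint paths to $r$, then there are $k$ arc-disjoint spanning arborescences.
- *Independent arborescences.* Frank conjectured the vertex version (see [3]). If every vertex has $k$ internally disjoint paths to $r$, then there should be $k$ arborescences in which the $k$ paths from each vertex are internally disjoint. This is true for $k=2$ [2] and false for every $k\ge3$ [3].
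- *Connected dominating sets.* One can ask for more, namely that each vertex forwards traffic in only one tree and is a leaf in all others. An undirected $k$-connected graph has $\Omega(k/\log^2n)$ such trees [9, 10], and these are in particular independent.

The last two items leave the following questions open for digraphs.

1. Does an approximate form of Frank's conjecture survive, with nearly $k$ arborescences and bounded overlap at each vertex?
2. What is the smallest overlap for which the packing theorem for connected dominating sets extends to digraphs?

### 1.1 Main Contributions

We answer both questions. Every rooted $k$-connected digraph has $\Omega(k/\log^9n)$ arborescences in which each vertex forwards for at most two (Theorem 1). Overlap one is impossible, even for two arborescences and even when $k$ is about $\sqrt n$ (Theorem 2). A logarithmic loss is necessary for every constant overlap (Theorem 3).

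Theorem 1 settles the half-integral relaxation of Frank's problem up to a polylogarithmic factor. It does not produce fully independent arborescences in general digraphs, and that question remains open.

### 1.2 Related Work

Frank's conjecture holds for $k=2$ by a theorem of Whitty [2], and for acyclic digraphs by a theorem of Huck [4]. We know of no earlier result that derives an unbounded number of arborescences with bounded vertex overlap from polylogarithmic connectivity in a general digraph.

The undirected analogue is the Zehavi–Itai conjecture, which has been proved for $k\le4$ [5–8]. The work closest to ours is that of Censor-Hillel, Ghaffari and Kuhn [9]. They found fractional packings of connected dominating sets of size $\Omega(k/\log n)$, showed this to be optimal, and obtained $\Omega(k/\log^5n)$ disjoint sets. The last bound was improved to $\Omega(k/\log^2n)$ in [10]. See [11] for vertex capacities and [12, 13] for random and pseudorandom graphs. The general results on disjoint sets rest on the fact that a random vertex subset of a highly connected graph stays connected. This fails for digraphs.

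Allowing each vertex to be used twice is a familiar remedy in directed linkage problems. High connectivity does not make a digraph 2-linked [14], whereas half-integral linkages are well behaved in highly connected digraphs [15].

Several of our ingredients have precedents.

- Merging components in rounds with fresh random vertices is the layering idea of [9].
- Taking a partition with the fewest parts, and passing to a well-connected subfamily at a logarithmic cost, follows Delcourt and Ferber [16].
- The uncrossing of tight sets goes back to Lovász's proof of Edmonds' theorem [17].
- Our cohesive sets are in the spirit of tangles [18].

### 1.3 Terminology and Notation

Digraphs are finite and have no loops or parallel arcs. Opposite arcs are allowed. For a vertex set $W$, we write $\Gamma(W)$ for the set of out-neighbors of $W$ outside $W$, and $\Gamma_G(W)$ when the digraph $G$ must be specified. For any set $U$, the function
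$$W\mapsto|\Gamma(W)\cap U|=|(W\cup\Gamma(W))\cap U|-|W|$$
is submodular on the subsets of $U$. The only outside results used in the proofs are Menger's theorem and the Chernoff bound.

### 1.4 Organization

Section 2 sets up the problem and the structural notions. Section 3 states the main results, and Section 4 derives some consequences. Section 5 lists open questions. The proofs of the main results are in the appendices.

## 2 Problem Formulation and Key Notions

### 2.1 Model

Let $D$ be a digraph on $n$ vertices with a root $r$. It is *rooted $k$-connected* if every $v\ne r$ has $k$ distinct, internally disjoint paths to $r$. An *arborescence* is a spanning tree with all arcs directed toward $r$. Reversing all arcs gives the corresponding statements for trees directed away from $r$.

A non-root vertex is *internal* in an arborescence if it is the parent of some vertex. A family of arborescences has *congestion* at most $c$ if every non-root vertex is internal in at most $c$ of them.

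It is convenient to split the root. Put $V=V(D)\setminus\{r\}$, delete $r$, and replace each arc $(v,r)$ by an arc from $v$ to its own new sink. Let $S$ be the set of these sinks. From now on, $\Gamma$ refers to this digraph. Then $|V\cup S|\le2n$, and rooted $k$-connectivity gives
$$|\Gamma(W)|\ge k\qquad\text{for every nonempty }W\subseteq V.\tag{1}$$

Throughout, $t\ge1$ is the number of arborescences sought, and
$$\ell=\lceil\log_2(2n)\rceil,\qquad L=1000\,\ell,\qquad\varepsilon=1/L,$$
$$\beta=tL,\qquad m=tL^5,\qquad\lambda=tL^6,\qquad M=2\lambda\ell.$$

### 2.2 Cores and Clusters

For $R\subseteq X\subseteq V$, write $\partial_XR=\Gamma(R)\cap X$. A *core* of $X$ is a nonempty $R\subseteq X$ with $|\partial_XR|\le\beta$. If a core $R$ of $X$ meets a set $Y\subseteq X$, then $R\cap Y$ is a core of $Y$, because $\partial_Y(R\cap Y)\subseteq Y\cap\partial_XR$.

A nonempty set $X$ is *cohesive* if any cores $R_1,\dots,R_q$ of $X$ with $\sum_a|\partial_XR_a|\le M$ have a common vertex. In particular, any two cores of a cohesive set intersect.

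**Definition 1 (Cluster).** A singleton is a cluster of height $0$. A cluster of positive height is a cohesive set $X\subseteq V$ equipped with a partition into at least two clusters, called its *children*. The children carry nonnegative weights that sum to one, and each child $Y$ has a set of *ports* $\Pi(Y)\subseteq X\setminus Y$. We require the following.

- **(C1)** Every core of $X$ has more than $t$ vertices, and the children it meets have total weight greater than $1/2$.
- **(C2)** Every child $Y$ has $|\Pi(Y)|\ge m$, and $|\Pi(Y)\setminus\Gamma(R)|\le\varepsilon|\Pi(Y)|$ for every core $R$ of $Y$.
- **(C3)** Every nonempty family $\mathcal U$ of children of total weight at most $1/2$ has a member $Y$ with at least $10\varepsilon|\Pi(Y)|$ ports outside $\bigcup\mathcal U$.

The height of $X$ is one more than the largest height of a child.

**Definition 2 (Linked set).** A nonempty set $A\subseteq V$ is *linked to* a set $T$ disjoint from $A$ if
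$$|\Gamma(W)\cap(A\cup T)|\ge|T|\qquad\text{for every nonempty }W\subseteq A.$$

If $A$ is linked to $T$, then $T\subseteq\Gamma(A)$, and $A$ is linked to every subset of $T$.

## 3 Main Results

### 3.1 Packing with Congestion Two

**Theorem 1.** *If $D$ is rooted $k$-connected and $k\ge2tL^9$, then $D$ has $t$ arborescences with congestion at most two.*

*Proof.* See Appendix A. ∎

The theorem rests on two propositions, both stated under its hypotheses. The first decomposes the digraph.

**Proposition 1.** *The set $V$ can be partitioned into clusters $X_1,\dots,X_q$ of height at most $2\ell$, with port sets $\Pi(X_a)\subseteq S\cup X_1\cup\dots\cup X_{a-1}$ that satisfy (C2).*

*Proof.* See Appendix B. ∎

Fix such a partition. From here on, except in Appendix B, a *cluster* means some $X_a$ or one of its descendants. There are at most $2n$ clusters, any two are nested or disjoint, and each has a port set. A vertex set $F$ is *$\alpha$-thin* if $|F\cap\Pi(Y)|\le\alpha|\Pi(Y)|$ for every cluster $Y$. Put
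$$\theta=\frac{2}{tL^3},\qquad\eta=7t\ell\theta,\qquad\text{so that}\qquad(2\ell+1)\eta\le\varepsilon.\tag{2}$$

The second proposition routes inside a single cluster.

**Proposition 2.** *Let $X$ be a cluster of height $d$. Let $R\subseteq X$ be nonempty, satisfy $|\partial_XR|\le\beta-5td$, and be linked to a $t$-element set $T=\{h_1,\dots,h_t\}$. Let $\Phi$ be $(\varepsilon-d\eta)$-thin. Then there are sets $C_1,\dots,C_t\subseteq R$ such that*

1. *for every $j$, every vertex of $R$ has a path to $h_j$ whose interior lies in $C_j$;*
2. *every vertex lies in at most two of the sets, and every vertex of $\Phi$ lies in at most one.*

*Proof.* See Appendix C. ∎

### 3.2 Converse Bounds

**Theorem 2.** *For every $k\ge2$ there is a rooted $k$-connected digraph on $k^2+k+2$ vertices in which any two arborescences have a common internal vertex.*

The next bound is the rooted counterpart of the undirected bound in [9].

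**Theorem 3.** *For all sufficiently large $n$ and all $k$ with $\log_2n\le k\le n/4$, there is a rooted $k$-connected digraph on $n$ vertices in which every family of arborescences with congestion at most $c$ has at most $8ck/\log_2n$ members.*

Both theorems are proved in Appendix D.

### 3.3 Interpretation and Discussion

The table shows the number of trees guaranteed by connectivity $k$.

| Network | Congestion | Guaranteed number of trees |
|---|---|---|
| undirected | 1 | $\Omega(k/\log^2n)$ [10] |
| directed | 1 | only one, even for $k\approx\sqrt n$ |
| directed | any constant $\ge2$ | $\Omega(k/\log^9n)$ and $O(k/\log n)$ |

The two uses of a vertex play different roles. One is as a port, chosen at random from a large supply. The other is on a long path, which may be forced and may contain all the out-neighbors of some other vertex.

Paths of the second kind are needed at every level of the hierarchy, so a direct construction would have congestion proportional to the height. We avoid this by cutting each cluster into pieces that these paths need not traverse. A path that reaches the cluster containing a piece is handed over to the trees built recursively inside that cluster.

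## 4 Consequences for Specific Applications

### 4.1 Independent Arborescences

The interior vertices of a path to the root in an arborescence are internal. Theorem 1 therefore gives the half-integral form of Frank's conjecture up to a polylogarithmic factor.

**Corollary 1.** *If $D$ is rooted $k$-connected and $k\ge2tL^9$, then $D$ has $t$ arborescences such that, for every $v$, each vertex other than $v$ and $r$ lies on at most two of the $t$ paths from $v$ to $r$.*

### 4.2 Fault-Tolerant Communication

**Corollary 2.** *If $D$ is rooted $k$-connected and $k\ge2(2f+1)L^9$, then $D$ has $2f+1$ fixed arborescences with the following property. After any $f$ non-root vertices fail, one of these arborescences still connects every surviving vertex to $r$.*

*Proof.* Apply Theorem 1 with $t=2f+1$. The failed vertices are internal in at most $2f$ of the arborescences, so they are all leaves in some remaining one. ∎

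## 5 Concluding Remarks

Vertex connectivity of a digraph can be converted into a nearly optimal number of arborescences once each vertex may be used twice. Three questions remain.

1. Does polylogarithmic connectivity force many fully independent arborescences? Theorem 2 does not exclude this, since independence is weaker than congestion one.
2. Can the exponent $9$, which we have not optimized, be lowered to $1$?
3. Can the packing be found in polynomial time? Our decomposition relies on extremal choices.

## Appendix A: Proof of Theorem 1

We begin with two lemmas that are also used in Appendix C.

**Lemma 1.** *Given at most $n$ vertex sets, each of size at least $\varepsilon m$, some $\theta$-thin set meets all of them.*

*Proof.* Take each vertex independently with probability $\theta/2$. A given set is missed with probability at most $e^{-\theta\varepsilon m/2}=e^{-L}$. By the Chernoff bound, thinness fails for a given port set with probability at most $e^{-\theta m/6}\le e^{-L}$. Finally, $3ne^{-L}<1$. ∎

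**Lemma 2.** *Let $Y$ be a cluster, and let $A\subseteq Y$ be linked to $T$, with $|\partial_YA|+|T|\le\beta$. Then all but at most $2\varepsilon|\Pi(Y)|$ ports $p\in\Pi(Y)$ have the property that $p\notin T$ and $A$ is linked to $T\cup\{p\}$.*

*Proof.* Call a nonempty $W\subseteq A$ critical if $|\Gamma(W)\cap(A\cup T)|=|T|$. The set $A$ is critical. Every critical set is a core of $Y$, so any two of them intersect. By submodularity, their intersection is critical. Hence there is a unique minimal critical set $W_0$.

Every port in $\Gamma(W_0)\setminus T$ is an out-neighbor of all critical sets, and so has the stated property. By (C2), at most $\varepsilon|\Pi(Y)|+|T|\le2\varepsilon|\Pi(Y)|$ ports are excluded. ∎

*Proof of Theorem 1.* Each $X_a$ is linked to the empty set. In rounds $j=1,\dots,t$, we give every $X_a$ a port $h_{a,j}$ such that $X_a$ is linked to $\{h_{a,1},\dots,h_{a,j}\}$. We avoid all vertices chosen in earlier rounds. By Lemma 2 and the thinness of the earlier choices, at least $(1-3\varepsilon)|\Pi(X_a)|$ ports are eligible. By Lemma 1, the set $F_j$ of ports chosen in round $j$ can be taken to be $\theta$-thin.

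The sets $F_j$ are pairwise disjoint. By (2), their union $\Phi$ is $(\varepsilon-2\ell\eta)$-thin. Since $\beta\ge10t\ell$, Proposition 2 applies with $R=X=X_a$ and gives sets $C_{a,1},\dots,C_{a,t}$. Put
$$C_j=(F_j\cap V)\cup\bigcup_aC_{a,j}.$$
Every vertex lies in at most two of the sets $C_j$.

Since $h_{a,j}\in S\cup X_1\cup\dots\cup X_{a-1}$, induction on $a$ shows that every vertex of $V$ has a path to $r$ in $D$ with interior in $C_j$. Let the parent of each vertex be the next vertex on a shortest such path. This defines an arborescence whose internal vertices lie in $C_j$. ∎

## Appendix B: Proof of Proposition 1

**Lemma 3.** *Every cohesive set $X\subseteq V$ has a set $P(X)\subseteq\Gamma(X)$ with $|P(X)|\ge tL^9$ such that, for every core $R$ of $X$,*
$$|P(X)\setminus\Gamma(R)|\le\frac{|\partial_XR|}{\lambda}\,|P(X)|.$$

*Proof.* Consider the finite sequences $\mathcal R$ of cores with $b(\mathcal R):=\sum_{R\in\mathcal R}|\partial_XR|\le M$. Let $R_0$ be the intersection of the sequence, with $R_0=X$ for the empty sequence. It is nonempty and satisfies $|\partial_XR_0|\le M$. By (1), the set $P_{\mathcal R}=\Gamma(R_0)\setminus X$ has at least $k-M\ge tL^9$ elements.

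Choose $\mathcal R$ to minimize $b(\mathcal R)+\lambda\ln|P_{\mathcal R}|$, and put $P(X)=P_{\mathcal R}$. Comparison with the empty sequence gives $b(\mathcal R)\le\lambda\ell$, so any core $R$ may be appended. Appending it replaces $P(X)$ by a subset of $P(X)\cap\Gamma(R)$. By minimality,
$$|P(X)\cap\Gamma(R)|\ge e^{-|\partial_XR|/\lambda}\,|P(X)|,$$
and the lemma follows. ∎

Call a cluster $X$ *balanced* if its height is at most $2\log_2|X|$. Singletons are balanced. Take a partition of $V$ into as few balanced clusters as possible, and call these clusters *parts*. For a part $Y$, put
$$w_Y(A)=\frac{|P(Y)\cap A|}{|P(Y)|},$$
and let $\sigma=L^{-4}$.

**Step 1: attaching a part.** Suppose that $A$ is disjoint from a part $Y$ and $w_Y(A)\ge\sigma$. Then $\Pi(Y)=P(Y)\cap A$ satisfies (C2), since $\sigma tL^9=m$ and $\beta/\lambda=\varepsilon\sigma$.

Suppose in addition that $A$ is a cluster. It is not a singleton, because $|A|\ge m$. We claim that adding $Y$ as a child of weight zero makes $A\cup Y$ a cluster.

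A core of $A\cup Y$ that meets $Y$ sends arcs to at least $(1-\varepsilon)m>\beta$ vertices of $A$. Hence every core of $A\cup Y$ meets $A$, and its trace is a core of $A$ with no larger boundary. This gives cohesion and (C1). Condition (C3) is immediate for $\mathcal U=\{Y\}$. Otherwise it follows from (C3) for $\mathcal U\setminus\{Y\}$ in $A$.

If $A$ is a part with $|A|\ge|Y|$, the new cluster is balanced, contrary to the choice of the partition. Therefore
$$w_Y(Y')<\sigma\qquad\text{for distinct parts with }|Y'|\ge|Y|.\tag{3}$$

**Step 2: chains.** A *chain* is a sequence $(Y_1,\dots,Y_q)$ in which the *leader* $Y_1$ is a part or $S$, the other members are parts, and
$$w_{Y_a}(Y_1\cup\dots\cup Y_{a-1})\ge L^{-3}\qquad(a\ge2).$$
Distribute $S$ and the parts among as few chains as possible. If there is only one chain, then its leader is $S$, and Step 1 proves the proposition. Suppose otherwise.

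Let $\mathcal G$ be the family of unions of the chains not led by $S$. For $G\in\mathcal G$ with leader $Y_1$, write $w_G=w_{Y_1}$ and $P(G)=P(Y_1)$. We claim that
$$w_G(G')<L^{-3}\quad\text{for the union }G'\text{ of any chain, including }G'=G.\tag{4}$$

If (4) failed for some $G'\ne G$, the two chains could be concatenated. Suppose it fails for $G'=G$. As long as a member other than the leader holds more than half of the vertices of the sequence, delete that member. There are at most $\ell$ deletions. By (3), each surviving member assigns weight less than $\sigma$ to each deleted member.

Since $L^{-3}-\ell\sigma\ge\sigma$, each surviving non-leader still assigns weight at least $\sigma$ to its surviving predecessors. The leader still assigns positive weight to the other survivors, so at least two parts survive. By Step 1, the survivors form a cluster. It is balanced, because each non-leader holds at most half of its vertices. This contradiction proves (4).

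By Step 1, each $G\in\mathcal G$ is a cluster of height at most $2\log_2|G|+1$, and each of its cores meets the leader. Lemma 3 then gives
$$w_G\big(R\cup\Gamma(R)\big)\ge1-|\partial_GR|/\lambda\qquad\text{for every core }R\text{ of }G.\tag{5}$$

**Step 3: a new cluster.** For nonempty $\mathcal H\subseteq\mathcal G$, let $\delta(\mathcal H)=\min_{G\in\mathcal H}w_G(\bigcup\mathcal H)$. Choose $\mathcal H$ to maximize
$$\delta(\mathcal H)-10\varepsilon\log_2\Big(|\mathcal H|\cdot\big|\textstyle\bigcup\mathcal H\big|\Big),$$
and put $U=\bigcup\mathcal H$ and $\delta=\delta(\mathcal H)$. Comparison with $\mathcal G$ gives $\delta\ge1-L^{-3}-20\varepsilon\ell\ge0.9$. Moreover, every nonempty $\mathcal H'\subseteq\mathcal H$ satisfies
$$\delta(\mathcal H')\le\delta-10\varepsilon\quad\text{if }\ |\mathcal H'|\le|\mathcal H|/2\ \text{ or }\ \big|\textstyle\bigcup\mathcal H'\big|\le|U|/2.\tag{6}$$
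By (4), $\mathcal H$ has at least two members, and removing one lowers $\delta$ by less than $L^{-3}$. So (6) shows that no member has more than $|U|/2$ vertices.

Make the members of $\mathcal H$ the children of $U$, with equal weights and ports $\Pi(G)=P(G)\cap(U\setminus G)$. Then $|\Pi(G)|\ge|P(G)|/2$. Condition (C2) follows from (5), and (C3) follows from (6).

It remains to verify cohesion and (C1). Let $R_1,\dots,R_q$ be cores of $U$ with $\sum_a|\partial_UR_a|\le M$. Call $G\in\mathcal H$ *bad* if $\sum_a|G\cap\partial_UR_a|>\varepsilon\lambda$, and *good* otherwise. There are at most $M/(\varepsilon\lambda)=L^2/500$ bad members. Let $B$ be the union of the bad members and all the sets $\partial_UR_a$. By (4), every $G\in\mathcal H$ satisfies
$$w_G(B)\le\frac1{500L}+\frac M{tL^9}\le\varepsilon.$$

For a nonempty index set $I$, let $\mathcal H_I$ consist of the good members that meet $R_a$ for every $a\in I$. A vertex of $U\setminus B$ that lies in $R_a\cup\Gamma(R_a)$ lies in $R_a$. Hence (5) gives
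$$w_G\Big(\bigcap_{a\in I}R_a\setminus B\Big)\ge\delta-2\varepsilon\qquad(G\in\mathcal H_I).\tag{7}$$
The set in (7) is contained in $\bigcup\mathcal H_I$. By (6), $\mathcal H_I$ is either empty or has more than $|\mathcal H|/2$ members.

When $I=\{a\}$, inequality (7) holds for every member that meets $R_a$, good or not, because $\beta\le\varepsilon\lambda$. Thus $\mathcal H_{\{a\}}\ne\emptyset$ and $|R_a|>t$. This proves (C1).

Since $\mathcal H_{I\cup\{a\}}=\mathcal H_I\cap\mathcal H_{\{a\}}$, induction shows that every $\mathcal H_I$ has more than $|\mathcal H|/2$ members. In particular, some $G$ meets all of $R_1,\dots,R_q$. Cohesion of $G$ provides a common vertex.

So $U$ is a cluster of height at most $2\log_2(|U|/2)+2=2\log_2|U|$. It is balanced and is a union of at least two parts, a contradiction. ∎

## Appendix C: Proof of Proposition 2

We use induction on $d$. If $d=0$, then $R$ is a single vertex with arcs to all of $T$, and we take $C_j=\emptyset$. Now let $d\ge1$, so that $|\partial_XR|\le\beta-5t$. The nonempty intersections of $R$ with the children of $X$ are called *blocks*.

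### C.1 Available Ports and Funnels

We choose ports in successive batches. Let $\Phi'$ be the union of $\Phi$ and all completed batches. Lemma 1 will be used at most $(5t+1)\ell+t\le7t\ell$ times. So $\Phi'$ always remains $(\varepsilon-(d-1)\eta)$-thin.

Let $Y\subsetneq X$ be a cluster, and let $A\subseteq Y\cap R$ be linked to $T'$, with $|\partial_YA|+|T'|\le\beta$. A port $p\in\Pi(Y)$ is *available* for $(A,T')$ if $p\in R\setminus(\Phi'\cup T')$ and $A$ is linked to $T'\cup\{p\}$. The ports supplied by Lemma 2 lie in $X\cap\Gamma(A)\subseteq R\cup\partial_XR$, and $|\partial_XR|\le\varepsilon m$. Hence
$$\text{at most }4\varepsilon|\Pi(Y)|\text{ ports are unavailable.}\tag{8}$$

Suppose that such a pair $(A,T')$ is given in every block. A *funnel* consists of a root block and an available port for each other block. Each non-root block points to the block containing its port, and we require these pointers to lead from every block to the root.

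**Lemma 4.** *A funnel can be constructed with at most $\ell$ uses of Lemma 1.*

*Proof.* Maintain a forest of pointers on the blocks, starting with no pointers. Suppose it has $q\ge2$ trees. The children of $X$ corresponding to the $\lfloor q/2\rfloor$ lightest trees have total weight at most $1/2$. By repeated use of (C3), order them as $Y_1,Y_2,\dots$ so that $Y_i$ has at least $10\varepsilon|\Pi(Y_i)|$ ports outside $Y_i\cup Y_{i+1}\cup\cdots$.

By (8), at least $\varepsilon m$ of these ports are available. Use Lemma 1 to select one for each $Y_i$, discarding its previous pointer. Each new pointer leads to an earlier $Y_i$ or to one of the other trees. So $\lceil q/2\rceil$ trees remain, and $\ell$ rounds leave a single tree. ∎

Each funnel counts as one batch. In particular, different funnels use disjoint sets of ports.

### C.2 Two Lemmas on Tight Sets

A *network* is a digraph $G$ on $R\cup T$ consisting of some of the arcs with tail in $R$. It may also have an extra source $s$, which has only outgoing arcs. Its *test sets* are the nonempty subsets of $R$ if there is no source, and the subsets of $R\cup\{s\}$ containing $s$ otherwise.

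The network is *feasible* if $|\Gamma_G(W)|\ge t$ for every test set $W$. A test set is *tight* if equality holds. In a feasible network, the following hold.

- The largest test set is tight.
- Two intersecting tight sets have tight union and intersection, by submodularity.
- If deleting an arc $e=(u,v)$ destroys feasibility, then some tight set $W_e$ contains $u$ but not $v$.

**Lemma 5.** *Let $G$ be feasible, and let $Y\subsetneq X$ be a non-singleton cluster. Suppose that $A=Y\cap R$ is nonempty and that $G$ contains all arcs inside $A$. Let $E$ be a set of arcs entering $A$ from outside. Suppose that tight sets pairwise intersect in every feasible network obtained from $G$ by deleting arcs of $E$.*

*Then one can delete arcs of $E$, preserving feasibility, and find a nonempty $A'\subseteq A$ with $|\Gamma(A')\cap A|\le2t$ that contains the head of no remaining arc of $E$.*

*Proof.* Delete arcs of $E$ as long as feasibility permits. Let $W^+$ be the union of the tight sets disjoint from $A$. It is tight or empty.

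A tight set that meets $A$ does so in a core of $Y$, so any two such sets intersect inside $A$. Hence the intersection $W^-$ of all tight sets meeting $A$ is tight and meets $A$. By (C1), $|W^-\cap A|>t$. Put
$$A'=(W^-\cap A)\setminus\Gamma_G(W^+).$$
This set is nonempty, and its out-neighbors in $A$ lie in $\Gamma_G(W^-)\cup\Gamma_G(W^+)$.

Let $e=(u,v)$ be a remaining arc of $E$. If $W_e$ meets $A$, then $v\notin W^-$. Otherwise $v\in\Gamma_G(W^+)$. In both cases $v\notin A'$. ∎

**Lemma 6.** *Let $G$ be feasible and $A'\subseteq R$ nonempty. There are a nonempty $Q\subseteq A'$ and a set $Z$ with $\Gamma_G(Q)\cap A'\subseteq Z\subseteq\Gamma_G(Q)$ and $|Z|\le t$, such that $Q$ is linked to $Z$. Moreover, $G$ stays feasible when all arcs from $Q$ to vertices outside $Q\cup Z$ are deleted.*

*Proof.* Delete arcs leaving $A'$ as long as feasibility permits, and call the result $G'$. Let $W$ be a minimal tight set of $G'$ that meets $A'$.

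Let $e=(u,v)$ be an arc of $G'$ with $u\in W\cap A'$ and $v\notin A'$. Then $W\cap W_e$ is tight and meets $A'$. So $W\subseteq W_e$, and $v\notin W$. It follows that $\Gamma_{G'}(W\cap A')\subseteq\Gamma_{G'}(W)$, which has $t$ elements.

Choose a nonempty $Q\subseteq W\cap A'$ with the fewest out-neighbors in $G'$, and put $Z=\Gamma_{G'}(Q)$. Then $|Z|\le t$. Every nonempty subset of $Q$ has at least $|Z|$ out-neighbors in $G'$, all lying in $Q\cup Z$. So $Q$ is linked to $Z$. The network in the last assertion contains $G'$, and is therefore feasible. ∎

Suppose that we apply Lemma 6 to the set $A'$ given by Lemma 5, while all arcs inside $Y\cap R$ are present. If $Y$ is a singleton, we skip Lemma 5 and take $A'=Y$. We call the resulting set $Q$ a *piece* with *home* $Y_Q=Y$, write $Z_Q=Z$, and perform the deletion in Lemma 6. Then
$$|\partial_{Y_Q}Q|\le|\partial_XR|+3t\le\beta-2t.\tag{9}$$
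So Lemma 2 and (8) continue to apply while we add up to $t$ ports to $Z_Q$.

### C.3 The Construction

**Step 1: auxiliary funnels.** Every block $B$ is linked to $T_B=\emptyset$. Construct $4t+1$ funnels in succession for the pairs $(B,T_B)$, each time adding the chosen port to $T_B$. Let $F_0$ be the set of all these ports.

Let $G$ be the network of all arcs from $R$ to $R\cup T$. It is feasible because $R$ is linked to $T$. Call an arc *protected* if it lies inside a block or has its head in $F_0$.

*Claim. In any source-free network $G'$ that contains all protected arcs, tight sets pairwise intersect.*

Let $W$ be tight. Say that $W$ *breaks* a funnel if some block meeting $W$ has its port for that funnel outside $W$.

If $W$ meets a block $B$, then at most $|\Gamma_{G'}(W)\cap B|$ elements of $T_B$ lie outside $\Gamma(W\cap B)$, because $B$ is linked to $T_B$. Summed over the blocks, this accounts for at most $t$ broken funnels. Every other broken funnel has a port in $\Gamma_{G'}(W)$, which accounts for at most $t$ more.

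Given two tight sets, some funnel is therefore broken by neither. Following its pointers shows that both sets meet its root block. Their traces on that block are cores of the corresponding child, so they intersect. This proves the claim.

**Step 2: early pieces.** Apply Lemma 5 to each non-singleton child meeting $R$, with $E$ the set of unprotected arcs entering its block. The claim supplies the hypothesis on tight sets. After all these applications, apply Lemma 6 in each block. This gives one piece per block. We call these pieces *early*.

**Step 3: main funnels.** Construct $t$ further funnels in succession. Start from the pairs $(Q,Z_Q)$ of the early pieces, and add each chosen port to the second member of its pair. Let $p_j(Q)$ be the port of $Q$ in the $j$th funnel. Let $Q_j$ be the early piece in the root block of that funnel, for which $p_j$ is undefined.

There are vertices $z_j\in Z_{Q_j}$ from which $t$ disjoint paths of $G$ lead to $T$. To see this, add vertices $s_1,\dots,s_t$, with arcs from $s_j$ to $Z_{Q_j}$. Suppose a set $C$ of fewer than $t$ vertices meets all paths from these new vertices to $T$. Choose $s_j\notin C$. The union of $Q_j$ and the vertices of $R$ reachable from $s_j$ while avoiding $C$ has all its out-neighbors in $C$. This contradicts feasibility, so Menger's theorem gives the paths.

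Discard $s_1,\dots,s_t$, and add a source $s$ with arcs to $z_1,\dots,z_t$. The resulting network is feasible. From now on all tight sets contain $s$, so they pairwise intersect.

**Step 4: late pieces.** A vertex of $R$ is *covered* if it lies in a piece, and *uncovered* otherwise. We add pieces while maintaining two invariants for the clusters $Y\subsetneq X$.

- (a) If $Y$ has a covered vertex, then some core of $Y$ consists of covered vertices.
- (b) If $Y$ has no covered vertex, then $G$ contains all arcs inside $Y\cap R$.

Invariant (a) holds initially by (9). Invariant (b) always holds, because every deleted arc has a covered tail or enters the home of a piece from outside.

Suppose that some vertex is uncovered. Choose a minimal cluster $Y^*\subsetneq X$ containing both covered and uncovered vertices. One exists, since every block contains a piece. No child of $Y^*$ contains vertices of both kinds. By (a) and (C1), the children containing uncovered vertices have total weight less than $1/2$. By (C3), one of them, say $Y$, has at least $10\varepsilon|\Pi(Y)|$ ports that are covered or lie outside $R$. Call these its *backward ports*.

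Create a piece with home $Y$, taking $E$ in Lemma 5 to be the set of all arcs entering $Y\cap R$. Invariant (a) persists: for $Y$ and its descendants it follows from (9), and the proper ancestors of $Y$ already contained covered vertices. Continue until the pieces partition $R$. We call the new pieces *late*.

Next, in batches $j=1,\dots,t$, give each late piece $Q$ a backward port $p_j(Q)$ that is available for
$$\big(Q,\;Z_Q\cup\{p_1(Q),\dots,p_{j-1}(Q)\}\big).$$
By (8), each batch needs one use of Lemma 1. The port $p_j(Q)$ lies in an older piece and in the parent of $Y_Q$.

Let $F_j$ be the set of all ports $p_j(Q)$, over early and late pieces. The sets $\Phi,F_0,F_1,\dots,F_t$ are pairwise disjoint. Each piece $Q$ is linked to $Z_Q$ together with all its ports. The final network also has the following property.

> **(S)** If an arc has its head $z$ in a piece $Q$ and its tail outside $Y_Q$, then $z\in F_0$ or $Y_Q$ is a singleton.

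This follows from Lemma 5, except when the arc is $(s,z_j)$ and $Q$ is early. In that case, the network at the end of Step 2 contained an arc from $Q_j$ to $z_j$. The pieces $Q_j$ and $Q$ lie in different blocks, so the same conclusion follows from that arc.

**Step 5: exits.** By feasibility and Menger's theorem, the final network has disjoint paths $P_1,\dots,P_t$ from $z_1,\dots,z_t$ to $T$. The proposition is symmetric in $h_1,\dots,h_t$, so we may assume that $P_j$ ends at $h_j$. Define
$$K_j=F_j\ \cup\ \{v\in P_j\cap R:\ v\in F_0\text{, or the piece containing }v\text{ has a singleton home}\}.$$

Fix $j$. An unmarked piece $Q$ may be *marked* by choosing an *exit* $e_j(Q)$ with two properties:

- it is $p_j(Q)$ or a vertex of $Z_Q\cap P_j$;
- it is $h_j$ or a vertex of $K_j$ in an already marked piece.

Mark pieces for as long as possible. We show that all pieces become marked.

(i) *If $Q$ is marked, so is every piece that meets $Y_Q$.* Any other such piece $Q'$ is late, was created after $Q$, and has as its home a proper descendant of $Y_Q$. Its port $p_j(Q')\in K_j$ therefore lies in an older piece that meets $Y_Q$. The assertion follows by induction on the time of creation.

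(ii) *Every piece that meets $P_j$ is marked.* Otherwise, let $u$ be the last vertex of $P_j$ in an unmarked piece $Q$, and let $z$ be its successor. Then $z\in Z_Q$, and $z$ is $h_j$ or lies in a marked piece $Q'$. In the second case, (i) gives $u\notin Y_{Q'}$, and then (S) gives $z\in K_j$. In either case $Q$ could be marked, a contradiction.

(iii) *Every piece is marked.* By (ii) and (S), the vertex $z_j\in Z_{Q_j}\cap P_j$ is $h_j$ or a vertex of $K_j$ in a marked piece. So $Q_j$ is marked, and by (i) so is every piece in the root block of the $j$th main funnel. If all pieces of a block are marked, then so is the early piece of any block pointing to it. By (i), all pieces of that block are then marked as well. Induction along the funnel completes the argument.

**Step 6: recursion.** For each piece $Q$, the exits $e_1(Q),\dots,e_t(Q)$ are distinct. Indeed, the paths $P_j$ are disjoint, and the ports of $Q$ are distinct and lie outside $Z_Q$. The piece is linked to the set of its exits.

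The home $Y_Q$ has height at most $d-1$. By (9), $|\partial_{Y_Q}Q|\le\beta-5t(d-1)$. The set $\Phi'=\Phi\cup F_0\cup\dots\cup F_t$ is $(\varepsilon-(d-1)\eta)$-thin. The induction hypothesis, applied to $Q$, its exits and $\Phi'$, gives sets $C_1(Q),\dots,C_t(Q)$. They are empty when $Y_Q$ is a singleton. Put
$$C_j=K_j\cup\bigcup_QC_j(Q).$$

Every vertex of $Q$ reaches $e_j(Q)$ through $C_j(Q)$. The exit $e_j(Q)$ is $h_j$, or is a vertex of $K_j$ in a piece marked earlier. Induction on the marking order proves assertion 1.

For assertion 2, let $v$ lie in the piece $Q$.

- Suppose that $Y_Q$ is a singleton. Then $v\in C_j$ only if $v\in P_j$ or $v\in F_j$. This happens for at most two indices $j$, and for at most one if $v\in\Phi$.
- Suppose that $Y_Q$ is not a singleton and $v\in\Phi'\setminus\Phi$. Then $v$ lies in at most one $K_j$ and at most one $C_j(Q)$.
- In the remaining case, $v$ lies in no $K_j$, and the induction hypothesis gives the required bound.

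This completes the induction. ∎

## Appendix D: Proof of Theorems 2 and 3

*Proof of Theorem 2.* Take disjoint directed paths $A_1,\dots,A_k$, each with $k$ vertices, and join the last vertex of each to $r$. Add an arc from every vertex of $A_i$ to the first vertex of $A_j$, for all $j\ne i$. Add a vertex $y_0$ with arcs to the $k$ first vertices. For $1\le i\le k$, add a vertex $y_i$ with arcs to all vertices of $A_i$.

The vertex $y_0$ and every vertex of the paths have $k$ internally disjoint routes to $r$, one along each $A_j$. For $i\ge1$, deleting fewer than $k$ vertices other than $y_i$ and $r$ leaves an out-neighbor of $y_i$ that still reaches $r$. By Menger's theorem, the digraph is rooted $k$-connected.

A path from $y_0$ can enter each $A_i$ only at its first vertex. Hence every path from $y_0$ to $r$ contains some $A_i$ entirely. So in any arborescence, all vertices of some $A_i$ are internal. In any second arborescence, the parent of $y_i$ is an internal vertex lying in $A_i$. ∎

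*Proof of Theorem 3.* Let $A$ be a complete digraph on $2k$ vertices, each of which has an arc to $r$. Give each of the other $n-2k-1\ge n/3$ vertices arcs to an independent, uniformly random $k$-subset of $A$. This digraph is rooted $k$-connected.

Put $a=\lfloor(\log_2n)/4\rfloor\le k/4$. A random $k$-subset avoids a given $a$-subset with probability
$$\prod_{i=0}^{a-1}\frac{k-i}{2k-i}\ge3^{-a}\ge n^{-0.4}.$$
So the probability that some $a$-subset meets all the chosen sets is at most $n^a\exp(-n^{0.6}/3)<1$. Fix an outcome in which none does.

Every arborescence then has more than $(\log_2n)/4$ internal vertices in $A$. A family of $t$ arborescences with congestion at most $c$ therefore satisfies $t(\log_2n)/4\le2ck$. ∎
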